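# Cuts and sparse halves in graphs without large cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung and Graham conjectured that, for $r\ge3$, the Turán graph has the densest sparsest half among $K_{r+1}$-free graphs. Sudakov conjectured that it is also the furthest from bipartite. We prove both conjectures for all but finitely many $r$. For large $r$ we determine the local density for every proportion $\alpha\in[1/2,1]$. We also prove Sudakov's conjecture for every odd $r$, and disprove it for $r=4$ with a $K_5$-free graph on 45 vertices.

## 1. Introduction

Let $b(G)$ be the least number of edges whose deletion makes $G$ bipartite. Call $G$ *balanced* if it is complete $r$-partite with parts of exactly equal size.

**Sparse halves.** Chung and Graham [4] conjectured that for $r\ge3$ the Turán graph maximizes, among $K_{r+1}$-free graphs, the least number of edges spanned by half of the vertices. For $r=3$, Liu and Ma [8] proved this for regular graphs and Reiher [10] proved it in general; see [2] for a strengthening. To my knowledge, no case $r\ge4$ was known. For sets of size $\alpha n$, Keevash and Sudakov [7] proved that the Turán graph is extremal when $\alpha\ge c_r$, where $c_r\to1$ as $r\to\infty$.

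**Cuts.** Sudakov [11] proved Erdős's conjecture that $b(G)\le n^2/9$ for $K_4$-free graphs. He conjectured that the Turán graph maximizes $b(G)$ among $K_{r+1}$-free graphs for every $r\ge4$. Hu, Lidický, Martins, Norin and Volec [6] proved the case $r=5$ using flag algebras. This is the only solved case recorded in the recent paper [3].

Our results are as follows.

**Theorem 1.** There is an absolute constant $r_0$ such that the following hold for every $K_{r+1}$-free graph $G$ on $n$ vertices.

(a) If $r\ge5$ is odd, then $b(G)\le \frac{(r-1)^2}{4r^2}n^2$.

(b) If $r\ge r_0$ is even, then $b(G)\le\frac{r-2}{4r}n^2$.

In both cases equality holds exactly when $G$ is balanced.

**Theorem 2.** Sudakov's conjecture is false for $r=4$. Whenever $45\mid n$, there is a $K_5$-free graph on $n$ vertices with $b(G)=\frac{17}{135}n^2>\frac18n^2$.

**Theorem 3.** There is an absolute constant $r_0$ with the following property. Let $r\ge r_0$ and $\alpha\in[1/2,1]$, and write $\alpha r=k+\theta$ with $k\in\mathbb Z$ and $0\le\theta<1$. Then every $K_{r+1}$-free graph $G$ on $n$ vertices has $\lfloor\alpha n\rfloor$ vertices spanning at most
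$$\left(\binom k2+k\theta\right)\frac{n^2}{r^2}$$
edges, and strictly fewer if $G$ is not balanced.

Balanced graphs show that this bound is sharp. The case $\alpha=1/2$ is the Chung–Graham conjecture for $r\ge r_0$.

The results for large $r$ rest on the following stability theorem.

**Theorem 4.** There is an absolute constant $\gamma>0$ such that, for every $r$, every $K_{r+1}$-free graph $G$ on $n$ vertices can be made $r$-partite by deleting at most $(1-\gamma)\left(\frac{r-1}{2r}n^2-e(G)\right)$ edges.

With $\gamma=0$ this follows from a theorem of Füredi [5]. The idea of improving his constant in order to bound $b(G)$ comes from [6]. What matters here is that $\gamma$ does not depend on $r$.

We do not compute $r_0$. The cut problem remains open for even $6\le r<r_0$, and the sparse half problem for $4\le r<r_0$. We prove nothing about Erdős's two conjectures for triangle-free graphs. No proof below uses a computer.

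## 2. The counterexample

Define a graph $F$ on vertices $c_i,z_i$ ($i\in\mathbb Z_7$) by
$$c_i\sim c_j\iff i-j\in\{\pm2,\pm3\},\qquad z_i\sim c_j\iff i-j\in\{\pm1,\pm2\},\qquad z_i\sim z_j\iff i-j=\pm2 .$$
By rotational symmetry, the following facts show that $F$ is $K_4$-free.

- Among any four $c_i$, two are consecutive and hence nonadjacent.
- The $c$-neighbours $c_1,c_2,c_5,c_6$ of $z_0$ span no triangle.
- The only common $c$-neighbour of $z_0$ and $z_2$ is $c_1$.
- The $z_i$ span a 7-cycle.

Add a vertex $a$ adjacent to all of $F$. Blow up $a$ to 10 vertices and each $c_i$ to 4 vertices, leaving each $z_i$ single. The resulting graph $G$ is $K_5$-free and has 45 vertices.

Some maximum cut keeps each class of twins together. The blow-up of $F$ has $14\cdot16+28\cdot4+7=343$ edges. Within it, $c$-vertices have degree 20 and $z$-vertices have degree 18.

Let $Y\subseteq\{c_i\}$ and $T\subseteq\{z_i\}$ be the classes on the side of $a$. The number of uncut edges is
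$$343+10(4|Y|+|T|)-(80|Y|+18|T|)+32e_F(Y)+8e_F(Y,T)+2e_F(T).$$
Let $\nu(Y)$ count the $z_i$ with no neighbour in $Y$. Since $|T|-e_F(Y,T)\le\nu(Y)$, this number is at least $343-8\Phi(Y)$, where
$$\Phi(Y)=5|Y|-4e_F(Y)+\nu(Y).$$
Since $c_i$ and $z_j$ are nonadjacent exactly when $i-j\in\{0,3,4\}$, we obtain the following table.

| $Y$ | $e_F(Y)$ | $\nu(Y)$ | $\Phi(Y)$ |
|---|---|---|---|
| empty | 0 | 7 | 7 |
| one vertex | 0 | 3 | 8 |
| two consecutive | 0 | 1 | 11 |
| other pairs | 1 | $\le3$ | $\le9$ |
| three consecutive | 1 | 0 | 11 |
| other triples | $\ge2$ | $\le3$ | $\le10$ |
| size $4,5,6,7$ | $\ge3,6,10,14$ | 0 | $\le8$ |

Thus $b(G)\ge343-88=255$, with equality for $Y=\{c_0,c_1,c_2\}$ and $T=\emptyset$. In comparison, $45^2/8=253.125$. A further $m$-fold blow-up multiplies all edge counts by $m^2$. This proves Theorem 2. ∎

## 3. A random greedy partition

From now on $G$ is a $K_{r+1}$-free graph on a finite set $V$ with positive vertex weights $\mu_v$, and $|U|$ denotes the *weight* of $U$. An ordinary $n$-vertex graph is given weights $r/n$, so that $|V|=r$.

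We work in the complement. Throughout, **$N(v)$ is the set of vertices not adjacent to $v$ in $G$, including $v$ itself**, and $d(v)=|N(v)|$. The words edge, clique and independent always refer to $G$. Put
$$B(U,W)=\sum_{u\in U}\mu_u|N(u)\cap W|,\qquad A(U,W)=|U||W|-B(U,W).$$
Write $A(U)=A(U,U)$ and $B(U)=B(U,U)$, so $A(U)$ is twice the weight of the edges in $U$. Identifying sets with their indicator functions, we extend $|\cdot|$ linearly and $A,B$ bilinearly to functions on $V$.

The *deficit* of $G$ is
$$t=B(V)-2|V|+r .$$
If $|V|=r$, then $t=r(r-1)-A(V)=\sum_v\mu_v(d(v)-1)$.

For disjoint, possibly empty sets $U_i$, write
$$a_i=|U_i|=1+\delta_i,\qquad I=\sum_iA(U_i),\qquad X=\sum_{i\ne j}B(U_i,U_j).$$
Every partition of $V$ into $r$ sets satisfies
$$t=\sum_i\delta_i^2+X-I.\tag{1}$$

We use a randomized version of the greedy partition in Füredi's proof. Let $W_1=V$. Given $W_i\neq\emptyset$, choose a *pivot* $v_i\in W_i$ with probability proportional to its weight, and put
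$$U_i=N(v_i)\cap W_i,\qquad W_{i+1}=W_i\setminus U_i.$$
The pivots form a clique, so there are at most $r$ of them. Pad with empty sets to obtain a partition $U_1,\dots,U_r$, and let
$$S=\mathbb E\sum_{i=1}^r\delta_i^2.$$

**Lemma 5.** For this partition, $\mathbb E\,B(U_i,W_{i+1})=\mathbb E\,A(U_i)$ for each $i$, and $\mathbb E\,I=t-S$.

*Proof.* For every set $W$, double counting gives
$$\sum_{v\in W}\mu_vB(N(v)\cap W,W)=\sum_{u\in W}\mu_u|N(u)\cap W|^2.$$
Hence $\mathbb E\,B(U_i,W_i)=\mathbb E\,a_i^2$. Subtracting $\mathbb E\,B(U_i)$ proves the first assertion. It follows that $\mathbb EX=2\mathbb EI$, and (1) gives the second. ∎

In particular $t\ge0$, with equality exactly when $G$ is complete $r$-partite with parts of weight 1. Rescaling the weights gives the weighted Turán inequality $B(f)\ge|f|^2/r$ for all $f\ge0$.

We also need a standard transversal lemma.

**Lemma 6.** Let $R_1,\dots,R_m$ be disjoint nonempty sets such that $\sum_{j\ne i}\frac{B(R_i,R_j)}{|R_i||R_j|}\le\frac18$ for every $i$. Then some clique meets every $R_i$.

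*Proof.* Independently choose a vertex from each $R_i$, with probability proportional to weight. Let $E_{ij}$ be the event that the $i$th and $j$th choices are nonadjacent. It has probability at most $1/8$. It is mutually independent of the events sharing no index with it, and the remaining events have total probability at most $1/4$. Under these conditions the asymmetric Lovász Local Lemma [9] shows that, with positive probability, no $E_{ij}$ occurs. ∎

Finally we record two bounds on cuts. For an ordinary graph put $b=(r/n)^2b(G)$. Given $x:V\to[-1,1]$, place each $v$ on the first side independently with probability $(1+x_v)/2$. This gives
$$4b\le A(V)+A(x).\tag{2}$$
Given a partition into an even number $m$ of sets, place a uniformly random half of the sets on the first side. This gives
$$4b\le\frac{m-2}{m-1}A(V)+\frac m{m-1}I.\tag{3}$$

## 4. Cuts for odd $r$

We prove Theorem 1(a). Balanced graphs attain the bound, so assume $|V|=r$ and $t>0$. We must show that $4b<(r-1)^2$. Put
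$$t_1=\frac{16r(r+1)}{(5r+3)^2}.$$
The cuts used in the two cases below generalize those used by Sudakov [11] for $r=3$.

### Case 1: $t\ge t_1$

Take the random greedy partition. Let $Q=r^2+r+2$ and $p=2(r+1)/Q$. Independently of the partition, choose $\xi_1,\dots,\xi_r$ as follows.

- With probability $p$, let $\xi_1=0$ and let $(\xi_2,\dots,\xi_r)$ be a uniform $\pm1$ vector with sum $0$.
- Otherwise, let $\xi_1=1$ and let $(\xi_2,\dots,\xi_r)$ be a uniform $\pm1$ vector with sum $-2$.

For distinct $i,j\ge2$ we have
$$\rho_1:=\mathbb E\xi_1\xi_j=-\frac{2(1-p)}{r-1}=-\frac{2r}Q,\qquad 
\rho:=\mathbb E\xi_i\xi_j=\frac{4(1-p)-(r-1)}{(r-1)(r-2)}=-\frac{r-1}Q .$$
Note that $p+2\rho_1=2\rho$. Applying (2) with $x=\xi_i$ on $U_i$ gives
$$4b\le\mathbb E\Big[(2-p)A(U_1)+2(1+\rho_1)A(U_1,W_2)+\sum_{i\ge2}\big(2A(U_i)+2(1+\rho)A(U_i,W_{i+1})\big)\Big].$$
By Lemma 5, $\mathbb EA(U_i,W_{i+1})=\mathbb E\,a_i|W_{i+1}|-\mathbb EA(U_i)$. After this substitution every $\mathbb EA(U_i)$ has coefficient $-2\rho$. Therefore
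$$4b\le(1+\rho)(r^2-r-S)+2(\rho_1-\rho)\,\mathbb E\,a_1(r-a_1)-2\rho(t-S).$$

Now $a_1(r-a_1)=r-1+(r-2)\delta_1-\delta_1^2$ and $\mathbb E\delta_1=t/r$. Since $\sum\delta_i=0$, we also have $S\ge\frac r{r-1}\mathbb E\delta_1^2$. Hence
$$Q\big(4b-(r-1)^2\big)\le\frac{4t}r-(r+1)^2S+2(r+1)\mathbb E\delta_1^2
\le\frac{4t}r-\frac{(r+1)(r^2-r+2)}{r-1}\cdot\frac{t^2}{r^2}.$$
The right side is negative when
$$t>t_0:=\frac{4r(r-1)}{(r+1)(r^2-r+2)}.$$
For $r=5$ we have $t_0=\frac{20}{33}<\frac{30}{49}=t_1$. For $r\ge7$ we have $t_0<\frac4{r+1}\le\frac12<t_1$. This settles Case 1.

### Case 2: $0<t<t_1$

Run the greedy procedure deterministically, choosing $v_i\in W_i$ to minimize $d(v_i)$, measured in the whole graph. Put $d_i=d(v_i)$, or $d_i=\infty$ if $W_i$ is empty.

Consider any real numbers $h_i$ with $a_i\le h_i\le d_i$. Write $\sum h_i=r+z$ and $\max h_i=1+y$. Then
$$r+t=B(V)\ge\sum a_ih_i=\sum h_i^2-\sum(h_i-a_i)h_i\ge\sum h_i^2-z(1+y).$$
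Using Cauchy–Schwarz and then minimizing over $y$, we get
$$t\ge z+y^2+\frac{(z-y)^2}{r-1}-zy\ge z-\frac{r-1}{4r}z^2.\tag{4}$$
At $z_1=4r/(5r+3)$ the last expression equals $t_1$. So no choice of the $h_i$ has sum $r+z_1$, which means that $\sum d_i<r+z_1$.

In particular there are $r$ pivots. Taking $h_i=d_i$, we obtain (4) with $0\le z=\sum d_i-r<z_1$. Together with $t>0$, this gives
$$t>\frac{r+1}rz^2.$$

Let $Z$ be the set of vertices lying in at least two of the sets $N(v_i)$. These sets cover $V$, so $|Z|\le z$. Each $N(v_i)\setminus Z$ is independent, because it is completely joined to the other $r-1$ pivots.

These $r$ independent sets and $Z$ form a partition with $I=A(Z)\le\frac{r-1}rz^2$. By (3) with $m=r+1$,
$$4b\le(r-1)^2-\frac{r-1}r\Big(t-\frac{r+1}rz^2\Big)<(r-1)^2 .\qquad∎$$

## 5. Uniform stability

We prove Theorem 4 in weighted form.

**Proposition 7.** There is an absolute $\gamma\in(0,1/2]$ such that, if $|V|\le r$, then some partition of $V$ into $r$ sets has $I\le(1-\gamma)t$.

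*Proof.* Inserting a vertex $u$ into the lightest of $r$ parts increases $I$ by at most $2\mu_u$. If $d(u)>6$, then deleting $u$ decreases $B(V)$ by at least $\mu_ud(u)$, and so decreases $t$ by at least $4\mu_u$. By induction on the number of vertices, we may therefore assume that $d(u)\le6$ for all $u$.

We will find a partition with $I\le KS$, where $K$ is absolute. Lemma 5 supplies another with $I\le t-S$. The better of the two has $I\le\frac K{K+1}t$, as required.

All implied constants in this proof are absolute. Fix $\eta=10^{-3}$ and $c=e^{-12}$.

**Step 1: local consequences of small $S$.** Give each vertex $v$ an independent exponential clock of rate $\mu_v$. When the clock of a surviving vertex rings, make it the next pivot and remove $N(v)$. This generates the random greedy partition.

Let $d_\tau(u)$ be the weight of the part of $N(u)$ surviving at time $\tau$, and put
$$\sigma(u)=\mathbb E\int_0^\infty\mathbf 1[u\text{ survives at time }\tau]\,(d_\tau(u)-1)^2\,d\tau .$$
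A surviving vertex $u$ becomes a pivot at rate $\mu_u$, and it then creates a part of weight $d_\tau(u)$. Hence
$$\sum_u\mu_u\sigma(u)\le S.\tag{5}$$

Fix $u$. Let $\mathbb P'$ and $\mathbb E'$ refer to conditioning on the event that no clock in $N(u)$ rings by time 2. This event has probability at least $c$ and ensures that $u$ survives until time 2. Thus
$$\sigma(u)\ge c\int_0^2\mathbb E'(d_\tau(u)-1)^2\,d\tau.\tag{6}$$
If $Y\subseteq V\setminus N(u)$ and $|Y|\le6$, then
$$\mathbb P'(\text{some vertex of }Y\text{ is a pivot by time }1)\ge c|Y|.\tag{7}$$
Indeed, for $v\in Y$, consider the event that $v$ is the only vertex of $Y\cup N(v)$ to ring by time 1. These events are disjoint. Each makes $v$ a pivot and has probability at least $(e^{\mu_v}-1)e^{-12}\ge c\mu_v$.

Let $\partial(u)=B(N(u),V\setminus N(u))$ and $m(\tau)=\mathbb E'd_\tau(u)$. A union bound gives $d(u)-36\tau\le m(\tau)\le d(u)$ on $[0,2]$. Applying (7) to $N(w)\setminus N(u)$ for each $w\in N(u)$ gives $m(\tau)\le d(u)-c\,\partial(u)$ on $[1,2]$.

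By (6) and Jensen's inequality, $\int_0^2(m(\tau)-1)^2d\tau\le\sigma(u)/c$. If $\sigma(u)$ is small, the first estimate on $m$ forces $d(u)$ to be near 1, and the second then forces $\partial(u)$ to be small. So there is an absolute $\kappa>0$ such that
$$\sigma(u)<\kappa\quad\Longrightarrow\quad|d(u)-1|\le\eta\ \text{ and }\ \partial(u)\le\eta.$$
Call $u$ *good* if $\sigma(u)<\kappa$, and *bad* otherwise.

For good $u$, let
$$Y(u)=\{v\notin N(u):|N(u)\cap N(v)|\ge1/2\}.$$
Then $|Y(u)|\le2\partial(u)\le2\eta$. A pivot in $Y(u)$ reduces $d_\tau(u)$ to at most $1/2+\eta$. So (6) and (7) give
$$|Y(u)|\le5c^{-2}\sigma(u).\tag{8}$$

**Step 2: the partition.** Call $u$ *typical* if it is good and the bad vertices in $N(u)$ weigh at most $\eta$. By (5), the bad vertices weigh at most $S/\kappa$. Since $d\le6$, double counting shows that the atypical vertices weigh at most $(1+6/\eta)S/\kappa=O(S)$.

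For typical $u,v$, write $u\approx v$ if $M=N(u)\cap N(v)$ has weight $x\ge1/2$. In that case $B(M,V\setminus M)\le\partial(u)+\partial(v)\le2\eta$. Counting from the good vertices of $M$ gives
$$(x-\eta)(1-\eta-x)\le2\eta.$$
Hence $x\ge1-6\eta$ and $|N(v)\setminus N(u)|\le7\eta$. It follows that $\approx$ is an equivalence relation.

Call an equivalence class $R$ *full* if, for some $u\in R$, the atypical vertices in $N(u)$ weigh at most $\eta$. Double counting again, the vertices outside full classes weigh $O(S)$.

Let $u$ witness that $R$ is full. Every typical $w\in N(u)\setminus R$ has $|N(w)\setminus N(u)|\ge1/2-\eta$. Since $\partial(u)\le\eta$, these vertices weigh at most $3\eta$, so $|N(u)\setminus R|\le4\eta$. Consequently $|R|\ge1-5\eta$, and $|N(v)\setminus R|\le11\eta$ for all $v\in R$.

By Lemma 6, some clique meets all full classes, so there are at most $r$ of them. By (5) and (8),
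$$\sum_{R\text{ full}}A(R)\le\sum_{u\text{ good}}\mu_u|Y(u)|=O(S).$$
Start with the full classes, padded to $r$ parts, and insert the remaining vertices one by one into the lightest part. The resulting partition has $I=O(S)$. ∎

**Proof of Theorem 1(b).** Apply (3) with $m=r$ to the partition of Proposition 7:
$$4b\le r(r-2)-\frac{(r-2)t-rI}{r-1}\le r(r-2)-\frac{(\gamma r-2)t}{r-1}.$$
For $r>2/\gamma$ this proves the bound, with strict inequality unless $t=0$. ∎

## 6. Local density

Put $\psi(s)=\{s\}(1-\{s\})$, where $\{s\}$ is the fractional part. The function $\psi$ is 1-periodic, 1-Lipschitz and at most $1/4$.

Define the *excess* of $f\ge0$ by $\operatorname{ex}(f)=B(f)-|f|$. It satisfies $\operatorname{ex}(f+g)\ge\operatorname{ex}(f)+\operatorname{ex}(g)$. If $t=0$, then $\lfloor s\rfloor$ whole parts together with a fraction $\{s\}$ of another have weight $s$ and excess $-\psi(s)$.

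**Proposition 8.** Let $s$ be a sufficiently large real number and let $r\in[s,2s]$ be an integer. If $|V|=r$ and $t>0$, then some $f:V\to[0,1]$ has $|f|=s$ and $\operatorname{ex}(f)>-\psi(s)$.

**Proof of Theorem 3 from Proposition 8.** Take $s=\alpha r=k+\theta$. We obtain $f$ with $\sum_vf_v=\alpha n$ and
$$A(f)\le s^2-s+\psi(s)=k(k-1)+2k\theta,$$
with strict inequality if $t>0$. Scale $f$ down so that its sum is $\lfloor\alpha n\rfloor$.

The polynomial $\sum_{uv\in E(G)}f_uf_v=\frac{n^2}{2r^2}A(f)$ is concave along any line that transfers mass between two coordinates. We can therefore round $f$ to a $0/1$ vector with the same sum without increasing it. ∎

### 6.1 A selection lemma

For a set $U$ of weight $1+\delta$, define its *cost* by
$$c(U)=|\delta|+\delta^2+A(U)+B(U,V\setminus U).$$
Since $\operatorname{ex}(U)=\delta+\delta^2-A(U)$, we have $|\operatorname{ex}(U)|\le c(U)$.

**Lemma 9.** Consider a sequence of instances with $|V|=r\to\infty$ and $s=\alpha r$, where $\alpha\in[1/2,1]$ may vary. Let $V=C\cup U_1\cup\dots\cup U_m$ be a partition with
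$$m\le r,\qquad |C|=O(\sqrt r),\qquad \sum_i c(U_i)\le T=O(r).$$
Put $\Delta=\sum\delta_i$ and $X=\sum_{i\ne j}B(U_i,U_j)$. Then some $f:V\to[0,1]$ with $|f|=s$ satisfies
$$\operatorname{ex}(f)\ge B(C,V)-|C|+\alpha\sum_i\operatorname{ex}(U_i)+\alpha^2X-\Lambda-o(T),$$
where
$$\Lambda=\min\Big\{\tfrac14,\ \psi(s)+(1-\alpha)|\Delta|+\sqrt{(1-\alpha)\textstyle\sum_i\delta_i^2}\Big\}.$$

*Proof.* Let $\beta=r^{-1/4}$ and $p=\alpha-\beta$. Give the sets $U_i$ independent uniform labels $y_i\in[0,1]$. Let $L$ be the union of $C$ and the sets with $y_i\le p$. Call $U_i$ a *reserve* if $p<y_i\le\alpha+\beta$. The total cost $w$ of the reserves satisfies $\mathbb Ew\le2\beta T$.

Since $\sum a_i^2=O(r)$, Chebyshev's inequality shows that the following event has probability $1-o(1)$: we have $|L|<s$, and $L$ together with all the reserves weighs at least $s$.

On this event, form $f$ by adding reserves to $L$ until the weight is exactly $s$. The last reserve $U$ is used with a constant coefficient $x\in(0,1]$. Since
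$$\operatorname{ex}(x\mathbf 1_U)=x^2\operatorname{ex}(U)-x(1-x)|U|\ge-2c(U)-\psi(x),$$
we have $\operatorname{ex}(f)\ge\operatorname{ex}(L)-2w-\psi(x)$.

Let $D=\sum_{y_i>p}\delta_i$. As $|V|$ is an integer, $|L|\equiv-D\pmod1$. So $x$ differs from $s+D$ by at most $w$ modulo 1. Therefore
$$\operatorname{ex}(f)\ge\Xi:=\operatorname{ex}(L)-3w-\min\{\tfrac14,\psi(s)+|D|\}.$$
The variable $\Xi$ is defined for all labellings, and its values lie in an interval of length $O(T)$. So some labelling in our event has $\Xi\ge\mathbb E\Xi-o(T)$. Finally,
$$\mathbb E\operatorname{ex}(L)=\operatorname{ex}(C)+2pB(C,V\setminus C)+p\sum\operatorname{ex}(U_i)+p^2X,$$
$$\mathbb E|D|\le(1-p)|\Delta|+\sqrt{(1-p)\textstyle\sum\delta_i^2}.$$
Replacing $p$ by $\alpha$ changes these expressions by $o(T)$; for the square root, use $\sum\delta_i^2\le T^2$. Since $2\alpha\ge1$, the lemma follows. ∎

### 6.2 Proof of Proposition 8

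Suppose there are counterexamples with $s\to\infty$. For each such $s$, choose one with $r$ minimal, and put $\alpha=s/r$. Asymptotic notation refers to this sequence. The deficit $t$ may tend to zero, so we keep all errors relative to $t$. We have $s<r$, since $\operatorname{ex}(V)=t>0$.

**Step 1: consequences of minimality.** We first claim:

$(*)$ If $m$ is an integer with $s\le m<r$ and $G[W]$ is $K_{m+1}$-free, then $|W|\le m$.

Otherwise, decrease all the weights on $W$ so that they total $m$. After a small perturbation, the result is not complete $m$-partite with unit parts. Minimality of $r$ gives a suitable function for the new weights. Multiplying it by the ratios of new to old weights gives a suitable function for $G$, a contradiction.

Next we show that
$$d(v)\ge1\quad\text{for all }v.\tag{9}$$
Suppose that the minimum is $a=d(v)<1$. The set $W=V\setminus N(v)$ is $K_r$-free and weighs more than $r-1$. By $(*)$, $y=r-s$ lies in $(0,1)$.

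If $a\le y$, the constant function on $W$ of weight $s$ has $B(f)\ge s^2/(r-1)>s$. If $a>y$, take $f=1$ on $W$ and $f=1-y/a$ on $N(v)$. Then $|f|=s$, and
$$B(f)\ge B(W)+(1-y/a)^2B(N(v),V)\ge r-1+2(1-a)+(a-y)^2 .$$
This exceeds $r-1+(1-y)^2=s-\psi(s)$. Both cases are contradictions, which proves (9).

**Step 2: the deficit is bounded.** The constant function $\alpha$ has $B=\alpha^2(r+t)$, so in a counterexample $t\le r$.

Let $P_1,\dots,P_r$ be the partition from Proposition 7. By (1), its parameters satisfy $\sum\delta_i^2+X=t+I\le2t$. By (9), $a_i\le a_i^2+B(P_i,V\setminus P_i)$, that is,
$$-\delta_i\le\delta_i^2+B(P_i,V\setminus P_i).$$
Since $\sum\delta_i=0$, it follows that
$$\sum|\delta_i|\le4t,\qquad\sum c(P_i)\le7t.\tag{10}$$

Apply Lemma 9 to this partition, with $C=\emptyset$. Its main term is
$$\alpha\Big(\sum\delta_i^2-I+\alpha X\Big)\ge\frac\alpha2(t-I)\ge\frac{\gamma t}4 .$$
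The bound $\Lambda\le1/4$ now forces $t=O(1)$. The bound $\Lambda\le\psi(s)+4t\sqrt{1-\alpha}$ forces $1-\alpha$ to be bounded away from zero.

In particular $s\le r-2$. The common neighbourhood of an edge is $K_{r-1}$-free, so $(*)$ gives
$$|N(u)\cup N(v)|\ge2\quad\text{for every edge }uv.\tag{11}$$

**Step 3: cleaning the partition.** Let
$$\mathcal N=\{i:c(P_i)\le t/\sqrt r\},\qquad j=r-\#\mathcal N.$$
By (10), $j\le7\sqrt r$. Uniformly for $i\in\mathcal N$ we have $c(P_i)=o(1)$, and
$$\sum_{i\in\mathcal N}c(P_i)^2\le7t^2/\sqrt r=o(t^2).\tag{12}$$

Fix $\eta=10^{-3}$ and put $q_i(u)=|N(u)\cap P_i|$. Say that $u$ is *attached* to $i\in\mathcal N$ if $q_i(u)\ge1-\eta$. Assign each attached vertex to one index to which it is attached, choosing the index of its own part when possible. Let $U_i$ be the set assigned to $i$, and let $C$ be the set of unattached vertices. From now on $\delta_i,\Delta,I,X$ refer to the family $(U_i)_{i\in\mathcal N}$.

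We have $|P_i\setminus U_i|\le2A(P_i)/\eta$ and $|U_i\setminus P_i|\le2B(P_i,V\setminus P_i)$. Hence
$$|U_i\mathbin\triangle P_i|=O(c(P_i)),\qquad |C|=j-\Delta=O(\sqrt r).\tag{13}$$

Let $Z=\{u\notin C:d(u)\ge4/3\}$. By (9), $|Z|\le3t$. Each $u\in Z\cap P_i$ with $i\in\mathcal N$ has $|N(u)\setminus P_i|\ge1/4$, so
$$|Z\cap U_i|=O(c(P_i)).\tag{14}$$

If $uv$ is an edge in $U_i$, then $|N(u)\cap N(v)|\ge1-3\eta$, and (11) gives $d(u)+d(v)\ge3-3\eta$. Thus $Z$ meets every such edge. Each vertex of $U_i$ is adjacent to weight at most $\eta+o(1)\le2\eta$ inside $U_i$. Therefore
$$I\le2\cdot2\eta|Z|\le12\eta t.\tag{15}$$

**Step 4: $C$ almost satisfies Turán's inequality with $j$ parts.** We claim that
$$t_C:=B(C)-2|C|+j\ge-o(t).\tag{16}$$

Let $J\subseteq C$ be a clique, and put $R_i=P_i\setminus\bigcup_{u\in J}N(u)$ for $i\in\mathcal N$. Call $i$ *blocked* if $|R_i|<\eta/4$. The unblocked sets $R_i$ satisfy the hypothesis of Lemma 6, since $16c(P_i)/\eta^2=o(1)$. So $J$ extends to a clique with one further vertex for each unblocked index. Hence $\#J$ is at most $j$ plus the number of blocked indices.

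If $i$ is blocked, then $\sum_{u\in J}q_i(u)\ge1-\eta/2$, while each term is less than $1-\eta$. Summing over ordered pairs of vertices of $J$ then gives $\sum_{u\ne v}q_i(u)q_i(v)\ge\eta/4$. Consequently
$$\#J\le j+\frac4\eta\sum_{i\in\mathcal N}\ \sum_{\substack{u,v\in J\\u\ne v}}q_i(u)q_i(v).\tag{17}$$

We choose $J$ by a thinned version of the Caro–Wei construction (see [1]). Give each $u\in C$ an independent exponential clock of rate $\mu_u$. Call $u$ a *candidate* if it rings first in $N(u)\cap C$. The candidates form a clique. Writing $d_C(u)=|N(u)\cap C|$, the vertex $u$ is a candidate with probability $\mu_u/d_C(u)$.

Distinct $u,v$ are both candidates with probability at most $2\mu_u\mu_v/(d_C(u)d_C(v))$. Indeed, they must be adjacent, and one of them, say $u$, must ring first in $(N(u)\cup N(v))\cap C$. This has probability at most $\mu_u/d_C(u)$. By memorylessness, $v$ is then a candidate with conditional probability $\mu_v/d_C(v)$.

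Form $J$ by keeping each candidate $u$ independently with probability $\min\{1,2d_C(u)\}$. Then
$$\mathbb P(u\in J)=\mu_u\min\{1/d_C(u),2\}\ge\mu_u(2-d_C(u)),\qquad\mathbb P(u,v\in J)\le8\mu_u\mu_v .$$
Taking expectations in (17) gives
$$2|C|-B(C)\le j+\frac{32}\eta\sum_{i\in\mathcal N}B(C,P_i)^2 .$$
Here $B(C,P_i)\le B(P_i,V\setminus P_i)+|P_i\setminus U_i||P_i|=O(c(P_i))$. So (12) and $t=O(1)$ prove (16).

**Step 5: the final selection.** Write $\Delta^\pm=\max\{\pm\Delta,0\}$ and $\ell=B(C,V\setminus C)$. Define
$$g=B(C,V)-|C|-\Delta^-=t_C+\ell-\Delta^+ .$$
Then $g\ge-o(t)$. When $\Delta\ge0$ this follows from the first expression and (9). When $\Delta<0$ it follows from the second expression and (16).

If $\Delta>0$, then $j>0$, and so $s\le\#\mathcal N<r$. The sets $U_i\setminus Z$ are independent, so $(*)$ applied to their union gives $|Z|\ge\Delta$.

In all cases we can therefore choose $Z'\subseteq Z$ of weight $\Delta^+$. If necessary, we split one vertex into two nonadjacent twins; this does not change the attainable pairs $(|f|,B(f))$. Put $h=B(Z',V)$. Since $d\ge4/3$ on $Z'$,
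$$h\ge\Delta^+,\qquad h-|Z'|\ge h/4 .$$

Let $C'=C\cup Z'$ and $U_i'=U_i\setminus Z'$, and use primes for the parameters of this family. Then $\Delta'=-\Delta^-$ and $X\le X'+2h$. By (10) and (12)–(14), we have $\sum|\delta_i'|=O(t)$ and $\sum(\delta_i')^2=o(t^2)$. Also, by (9),
$$\sum B(U_i',V\setminus U_i')\le t-\sum\operatorname{ex}(U_i')=O(t).$$
So Lemma 9 applies with $T=O(t)$.

By (15), $\sum\operatorname{ex}(U_i')\ge-\Delta^--12\eta t$. Also $\Lambda\le\psi(s)+(1-\alpha)\Delta^-+o(t)$. We obtain $f$ of weight $s$ with
$$\operatorname{ex}(f)+\psi(s)\ge g+\frac h4+\frac{X'}4-12\eta t-o(t).\tag{18}$$

On the other hand, expanding $B(V)$ over $C$ and the sets $U_i$, and using (16), gives
$$t=t_C+2\ell+X+\sum\delta_i^2-I\le2(t_C+\ell)+X+o(t)\le2g+4h+X'+o(t).$$
Since $g\ge-o(t)$ and $h,X'\ge0$, the right side of (18) is at least
$$\Big(\frac1{16}-12\eta-o(1)\Big)t>0 .$$
This contradicts the choice of $G$, and proves Proposition 8 and Theorem 3. ∎
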